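\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Sharp conditions for real eigenvalues]{Sharp conditions for the reality of the eigenvalues of $\mathcal{PT}$-symmetric polynomial oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a real monic polynomial of degree $m\geq 3$. We consider $-u''(z)-Q(iz)u(z)=\lambda u(z)$, with $u$ decaying along the rays $\arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}$. We prove that all eigenvalues are positive and simple whenever $Q$ has two real zeros and its other zeros lie on or to the left of the vertical line midway between them. Together with a condition on a ray, this contains Shin's theorem on the signs of the coefficients.

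We also give a necessary condition for the spectrum to be real at every coupling, and show that it is sufficient for $m\leq5$. As consequences, Shin's sign patterns are the only ones that force a real spectrum, and for every $m\geq5$ the potential $-(iz)^m+\beta z^2$ has non-real eigenvalues when $\beta>0$ is large.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The main results}
Throughout, $Q$ is a real monic polynomial of degree $m\geq3$. An {\it eigenvalue of $Q$} is a number $\lambda\in\C$ for which
\begin{equation}\label{problem}
-u''(z)-Q(iz)u(z)=\lambda u(z)
\end{equation}
has a nonzero solution tending to zero along both rays $\arg z=-\frac{\pi}{2}\pm\frac{2\pi}{m+2}$. The eigenvalues are the zeros of an entire function $C$, defined in Section \ref{properties}. We call an eigenvalue {\it simple} if it is a simple zero of $C$. Replacing $Q(z)$ by $Q(z+x_0)+c$, with $x_0,c\in\R$, only shifts the eigenvalues by $-c$.

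Shin \cite{Shin} proved that all eigenvalues of $Q(z)=z^m+a_1z^{m-1}+\cdots+a_{m-1}z$ are positive if
\begin{equation}\label{signs}
\text{for some integer } 1\leq j\leq \tfrac m2,\qquad (j-k)a_k\geq0\quad\text{for all }k.
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{main}
All eigenvalues of $Q$ are positive and simple in each of these cases.
\begin{enumerate}
\item[(a)] $Q(z)=(z-x_1)(z-x_2)R(z)$, where $x_1,x_2\in\R$ and all zeros of $R$ lie in the half-plane $\Re z\leq\frac12(x_1+x_2)$.
\item[(b)] $Q(0)=0$, and for some $\theta\in[\frac{\pi}{m},\frac{2\pi}{m}]$ with $\theta<\frac{\pi}{2}$ we have $\Im Q(re^{i\theta})\leq0$ for all $r>0$.
\end{enumerate}
\end{theorem}

The principal case is (a), where $x_1=x_2$ is allowed. It applies whenever {\it the two rightmost zeros of $Q$ are real}, wherever the other $m-2$ zeros may be. For example, it applies to $Q(z)=z^2(z^2+1)^N$. For $N\geq2$ no translate of this polynomial satisfies (\ref{signs}), because $Q''>0$ on $\R$, while (\ref{signs}) forces $a_{m-2}\leq0$ when $m\geq5$.

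\begin{corollary}\label{shin}
Under \textup{(\ref{signs})}, all eigenvalues are positive and simple.
\end{corollary}
\begin{proof}
If $m-j\geq3$, then (b) holds term by term with $\theta=\pi/(m-j)$. Otherwise $(m,j)$ is $(3,1)$ or $(4,2)$. In the first case all zeros of $Q$ are real. In the second, $a_1\geq0\geq a_3$, so $Q(z)=z(z-x_1)\bigl(z^2+(a_1+x_1)z+c\bigr)$ with $x_1\geq0$. The zeros of the last factor are real or have real part at most $0$. In both cases (a) holds.
\end{proof}

Conditions (a), (b) and (\ref{signs}) are preserved by the dilations
$$Q_\tau(z)=\tau^mQ(z/\tau),\qquad\tau>0.$$
Passing to $Q_\tau$ amounts to multiplying the potential by the coupling constant $\tau^{m+2}$. So it is natural to ask which $Q$ have real spectrum at every coupling. Let $D$ be the component of $\{z:\Im Q(z)>0\}$ whose boundary contains all large positive numbers.

\begin{theorem}\label{converse}
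\textup{(I)} If $Q$ is not one-to-one on $D$, then $Q_\tau$ has non-real eigenvalues for all sufficiently large $\tau$.

\textup{(II)} If $m\leq5$ and $Q$ is one-to-one on $D$, then for every $\tau>0$ all eigenvalues of $Q_\tau$ are real and simple.
\end{theorem}

This answers the question completely for $m\leq5$. It also shows that the half-plane in Theorem \ref{main}(a) cannot be replaced by a wider sector, and it has the following consequences.

\begin{corollary}\label{patterns}
Fix $\sigma_1,\dots,\sigma_{m-1}\in\{-1,0,1\}$. Every polynomial $z^m+a_1z^{m-1}+\cdots+a_{m-1}z$ with $\operatorname{sgn}a_k=\sigma_k$ has only real eigenvalues if and only if these signs satisfy \textup{(\ref{signs})}.
\end{corollary}

\begin{corollary}\label{mass}
If $1\leq n<\frac m2$, then $z^m+\beta z^n$ has non-real eigenvalues for all sufficiently large $\beta>0$. In particular, so does the potential $-(iz)^m+\beta z^2$ for every $m\geq5$.
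\end{corollary}

Section \ref{properties} collects properties of the solutions and reduces Theorem \ref{main} to two non-vanishing statements, which are proved in Section \ref{main_proof}. Section \ref{sharp} contains the proofs of Theorem \ref{converse} and its corollaries. The last section describes what remains open.

\subsection{Motivation and earlier work}
The boundary conditions in (\ref{problem}) come from Bender and Boettcher \cite{BB}. Dorey, Dunning and Tateo \cite{DDT} proved reality for $Q=z^m$ and a related family by factorizing a spectral determinant. Shin \cite{Shin} combined their argument with energy estimates on rays to treat (\ref{signs}), and Trinh \cite{Trinh} proved simplicity under that condition. Corollary \ref{shin} is therefore due to Shin and Trinh.

Shin asked whether his theorem extends to $j>\frac m2$. He also recorded as open, for $m\geq5$, the Bender--Boettcher conjecture that $-(iz)^m+\beta z^2$ has positive spectrum when $\beta>0$. Corollaries \ref{patterns} and \ref{mass} answer both questions in the negative. For $m=6$ this potential belongs to a family in which non-real eigenvalues were already known \cite{DDT2}, and Smilga \cite{Smilga} found exceptional points numerically for a quintic potential of this form.

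Later work showed that only finitely many eigenvalues can be non-real \cite{Shin2}, and treated pure powers with other boundary conditions \cite{Shin3,Ramond}. For (\ref{problem}) itself, the extensions of (\ref{signs}) known to us allow a bounded violation of the sign condition in particular families. They include \cite{DDT} and \cite[Section 4]{Shin}, the theorem of Eremenko and Gabrielov \cite{EG} for $z^4-2bz^2+2Jz$ with $J\leq1$, and Ramond's recent theorem \cite{Ramond} for $z^3+cz$ with $c<2.4364$. Our results concern all couplings at once, and do not imply these numerical thresholds.

We use the product argument of \cite{DDT} and the monotone phase of \cite{Trinh,Ramond}. Reality in case (b) is essentially contained in Shin's method; we include it because it is needed for Theorem \ref{converse}(II). Deformation arguments for reality appear in \cite{EG,GM}, and energy identities on curved paths go back to Hille \cite{Hille}. Case (a) rests on two further ingredients: a path along a level curve of $\arg Q$, and a complete monotonicity argument that keeps the eigenvalues away from $0$. Theorem \ref{converse}(I) is analogous to the condition of Shapiro and \v{S}tampach \cite{SS} for the limiting spectrum of banded Toeplitz matrices to be real.

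\section{Properties of the solutions}\label{properties}
The function $v(z)=u(-iz)$ satisfies
\begin{equation}\label{rotated}
v''=(Q(z)+\lambda)v.
\end{equation}
Put $\theta_0=\frac{2\pi}{m+2}$ and $S_k=\{z:|\arg z-k\theta_0|<\theta_0/2\}$. The boundary conditions say that $v$ decays in $S_1$ and $S_{-1}$.

In the next proposition, (i)--(iii) are due to Sibuya \cite{Sibuya} and are reviewed in \cite[Section 2]{Shin}. Part (iv) is the Liouville--Green approximation \cite[Section 7.4]{Hille}.

\begin{proposition}\label{known}
Equation \textup{(\ref{rotated})} has solutions $f_0(z,\lambda)$ and $f_1(z,\lambda)$, entire in $z$, $\lambda$ and the coefficients of $Q$, with the following properties.
\begin{enumerate}
\item[(i)] $f_k$ and $f_k'$ decay exponentially in closed subsectors of $S_k$. Any solution decaying along a ray in $S_k$ is a multiple of $f_k$. The function $f_0$ is real for real $z$ and $\lambda$.
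\item[(ii)] The Wronskian $W(f_0,f_1)=f_0f_1'-f_0'f_1$ is nonzero and independent of $\lambda$. Also, $f_1(z,\lambda)/f_1(z,\lambda')\to1$ as $z\to\infty$ along rays in $S_1$.
\item[(iii)] The functions $\lambda\mapsto f_k(0,\lambda)$ have order $\frac12+\frac1m<1$.
\item[(iv)] Let $\xi$ be a primitive of $(Q+\lambda)^{1/2}\sim z^{m/2}$. For some $c\neq0$,
$$f_1=c\,(Q+\lambda)^{-1/4}e^{\xi}\bigl(1+O(1/\xi)\bigr)\quad\text{as } z\to\infty,\quad 0\leq\arg z\leq\theta_0.$$
\end{enumerate}
\end{proposition}

Let $g=f_1/W(f_0,f_1)$ and $g^*(z,\lambda)=\overline{g(\bar z,\bar\lambda)}$. Then $g^*$ decays in $S_{-1}$, and $W(f_0,g)=W(f_0,g^*)=1$. Hence
\begin{equation}\label{stokes}
g-g^*=iC(\lambda)f_0,\qquad W(g,g^*)=iC(\lambda),
\end{equation}
where $C$ is an entire function whose zeros are the eigenvalues. For real $\lambda$,
\begin{equation}\label{flux}
C(\lambda)=-2\Im\bigl(g'(0,\lambda)\overline{g(0,\lambda)}\bigr).
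\end{equation}
We write $E(\lambda)=g(0,\lambda)$ and $E^*(\lambda)=g^*(0,\lambda)$. Both $E$ and $C$ depend continuously on $Q$ and have order less than one.

Our basic identity is
\begin{equation}\label{green}
d(g'\bar g)=|g'|^2\,d\bar z+(Q+\lambda)|g|^2\,dz.
\end{equation}
Integrating it along a ray $z=re^{i\theta}$ in $S_1$ gives
\begin{equation}\label{ray}
-g'(0)\overline{g(0)}=\int_0^\infty\Bigl(e^{-i\theta}|g'|^2+e^{i\theta}(Q+\lambda)|g|^2\Bigr)dr.
\end{equation}
In particular, for real $\lambda$,
\begin{equation}\label{negative}
\Im\bigl(e^{i\theta}(Q(re^{i\theta})+\lambda)\bigr)\leq0\ \text{ for all } r>0\quad\Longrightarrow\quad C(\lambda)<0.
\end{equation}

\begin{lemma}\label{large}
Let the coefficients of $Q$ range over a compact set. There is $\Lambda\geq0$ such that $C(\lambda)\neq0$ for $\lambda\leq-\Lambda$, and $E(\lambda)\neq0$ for $\Im\lambda\leq0$, $|\lambda|\geq\Lambda$. For $Q=z^m$ one may take $\Lambda=0$.
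\end{lemma}
\begin{proof}
On the ray $\theta=\theta_0$ we have $e^{2i\theta_0}Q=r^m+\rho(r)$ with $|\rho(r)|\leq K(1+r^{m-1})$, where $K=0$ if $Q=z^m$. Thus $\Im(e^{i\theta_0}Q)\leq-r^m\sin\theta_0+|\rho|$, and (\ref{negative}) gives the first claim.

Now let $\Im\lambda\leq0$ and $E(\lambda)=0$. Since $0<2\theta_0<\pi$, we can write $e^{2i\theta_0}\lambda=|\lambda|e^{i\psi}$ with $|\psi|\leq\pi-\delta$, where $\delta>0$ depends only on $m$. Multiplying (\ref{ray}) by $e^{i(\theta_0-\psi/2)}$ and taking real parts gives
$$\sin\frac\delta2\int_0^\infty\Bigl(|g'|^2+(r^m+|\lambda|)|g|^2\Bigr)dr\leq K\int_0^\infty(1+r^{m-1})|g|^2\,dr.$$
This is impossible if $|\lambda|$ is large, or if $K=0$.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that for every $\tau\in(0,1]$ the functions $E$ and $C$ belonging to $Q_\tau$ satisfy
\begin{equation}\label{two}
E(\lambda)\neq0\ \text{ for all }\lambda\geq0,\qquad\text{and}\qquad C(0)\neq0.
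\end{equation}
Then all eigenvalues of $Q$ are positive and simple.
\end{lemma}
\begin{proof}
Put $Q_0=z^m$. Let $I$ be the set of $\tau\in[0,1]$ for which $E$ has no zeros with $\Im\lambda\leq0$ and $C$ has no zeros on $(-\infty,0]$. By Lemma \ref{large} and continuity, $I$ is open in $[0,1]$ and contains $0$.

Let $\tau\in I$. By Hadamard's theorem, $E(\lambda)=E(0)\prod_n(1-\lambda/E_n)$, where the product is not empty and $\Im E_n>0$. Comparing factors shows that $|E^*|<|E|$ in the open lower half-plane and $|E^*|>|E|$ in the upper one. On the real axis,
$$\Im\frac{E'(\lambda)}{E(\lambda)}=\sum_n\frac{\Im E_n}{|\lambda-E_n|^2}>0.$$
So all zeros of $E-E^*=iC(\lambda)f_0(0,\lambda)$ are real and simple. Hence all eigenvalues of $Q_\tau$ are positive and simple.

It remains to show that $I$ is closed. Let $\tau>0$ be a limit of points of $I$. By Hurwitz's theorem, $E$ has no zeros with $\Im\lambda<0$, and all zeros of $C$ lie in $[0,\infty)$. By (\ref{two}), $C$ has no zeros on $(-\infty,0]$. Then (\ref{flux}) shows that $E$ has none there, and by (\ref{two}) it has none on $[0,\infty)$. So $\tau\in I$, and $I=[0,1]$.
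\end{proof}

\section{Proof of Theorem \ref{main}}\label{main_proof}
In case (a) we translate, so that
\begin{equation}\label{normal}
Q(z)=(z^2-b^2)R(z),\qquad b\geq0,\qquad R(z)\neq0\ \text{ for }\Re z>0.
\end{equation}
This form and condition (b) are both preserved by dilations. By Lemma \ref{criterion}, it suffices to prove (\ref{two}) for $Q$.

If $\Re z>0$, then $1/(z-w)$ is a bounded holomorphic function of $w$ in the left half-plane, so it is the Poisson integral of its boundary values. Summing over the zeros $w$ of $R$ and using the symmetry of $R$, we obtain a finite positive measure $\varpi$ on $\R$ such that
\begin{equation}\label{poisson}
\frac{R'(z)}{R(z)}=\int\frac{2z}{z^2+t^2}\,d\varpi(t),\qquad\Re z>0.
\end{equation}

\begin{lemma}\label{barrier}
Under \textup{(\ref{normal})}, $E(\lambda)\neq0$ for all $\lambda\geq0$.
\end{lemma}
\begin{proof}
Write $z=x+iy$ and $F=\Re(g'\bar g)$. We show that $F(0)<0$. Call a path {\it admissible} if $dx\geq0$ and $\Re(Q\,dz)\geq0$ along it. Since $\lambda\geq0$, (\ref{green}) shows that $F$ is nondecreasing along admissible paths, and strictly increasing where $\Re(Q\,dz)>0$. Also, $F\to0$ at infinity in closed subsectors of $S_1$.

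{\it Case I: $m=3$ or $4$.} Here $\Im R(iy)\geq0$ for $y\geq0$, so $\Im Q(iy)\leq0$ and the positive imaginary axis is admissible. Follow it up to a large height, and continue along the half-line with direction $\frac{2\pi}{m+1}$, which ends in $S_1$. On this half-line $\arg(Q\,dz)$ is close to the interval $[2\pi,\frac{12\pi}{5}]$, so $\Re(Q\,dz)>0$. Hence $F(0)<0$.

{\it Case II: $m\geq5$.} In the open first quadrant put
$$\psi=\arg(z^2-b^2),\qquad\psi_t=\arg(z^2+t^2),\qquad\phi=\psi+\int\psi_t\,d\varpi(t),$$
so that $0<\psi_t\leq2\arg z\leq\psi<\pi$. By (\ref{poisson}), $\phi$ is the branch of $\arg Q$ with $\phi=m\arg z+o(1)$ at infinity. For real $\kappa$,
$$y\Re\frac{2z}{z^2+\kappa}=\frac{|z|^2+\kappa}{|z^2+\kappa|}\,\sin\arg(z^2+\kappa).$$
The fraction on the right is at least $1$ if $\kappa\geq0$, and at least $-1$ in any case. By concavity, $\sin\psi_t\geq\psi_t\psi^{-1}\sin\psi$. Therefore
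$$y\frac{\partial\phi}{\partial y}=y\Re\frac{Q'}{Q}\geq-\sin\psi+\int\sin\psi_t\,d\varpi\geq\frac{\sin\psi}{\psi}(\phi-2\psi),$$
which is positive wherever $\phi\geq2\pi$.

For fixed $x>0$, the limit of $\phi$ is at most $\pi$ as $y\to0$, and is $m\pi/2>2\pi$ as $y\to\infty$. So the set $\{\phi=2\pi\}$ is a smooth graph $y=Y(x)$ over $x>0$, and $\phi<2\pi$ below it. The function $Y$ is bounded near $x=0$. The graph goes to infinity in the direction $2\pi/m$, which lies in $S_1$ because $m\geq5$. On the graph $Q>0$, so $F$ increases strictly to $0$ along it.

Choose $x_n\to0$ with $Y(x_n)\to y_0$. Then $F(iy_0)\leq F(1+iY(1))<0$. If $0<y<y_0$, then for large $n$
$$2\arg(x_n+iy)\leq\phi(x_n+iy)<2\pi,$$
and so $\Im Q(iy)\leq0$. Thus the segment from $0$ to $iy_0$ is admissible, and $F(0)\leq F(iy_0)<0$.
\end{proof}

Recall that a function $f$ on a half-line is {\it completely monotone} if $(-1)^nf^{(n)}\geq0$ for all $n\geq0$. Sums and products of such functions are completely monotone, and so is $e^{-f}$ whenever $f'$ is. By Bernstein's theorem, the completely monotone functions on $(0,\infty)$ are the Laplace transforms of positive measures \cite{SSV}.

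\begin{lemma}\label{zero}
Under \textup{(\ref{normal})}, $C(0)\neq0$.
\end{lemma}
\begin{proof}
{\it Step 1: the Liouville transformation.} For $z>b$ put
$$\zeta=z^2,\qquad p(\zeta)=\bigl(Q(z)/z^2\bigr)^{-1/4},\qquad\xi=\int_b^z\sqrt{Q}.$$
By (\ref{poisson}),
$$-4\,\frac{d}{d\zeta}\log p=\frac{b^2}{\zeta(\zeta-b^2)}+\int\frac{d\varpi(t)}{\zeta+t^2}.$$
Hence $p$ is completely monotone on $\zeta>b^2$. Since $Q^{-1/4}=\zeta^{-1/4}p$ and $d^2/dz^2=4\zeta\,d^2/d\zeta^2+2\,d/d\zeta$, we find that
$$\varrho:=Q^{-3/4}\frac{d^2}{dz^2}Q^{-1/4}=4p^3\frac{d^2p}{d\zeta^2}+\frac{3p^4}{4\zeta^2}$$
is completely monotone in $\zeta$ too.

Now $d\zeta/d\xi=2p^2$, so the operator $-d/d\xi=-2p^2\,d/d\zeta$ preserves the class of completely monotone functions of $\zeta$. Every such function is therefore completely monotone as a function of $\xi\in(0,\infty)$. This applies to $\varrho$ and to $d\zeta/d\xi$.

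{\it Step 2: continuation to a half-plane.} Integrating the Laplace representation of $d\zeta/d\xi$ shows that $\zeta(\xi)$ extends holomorphically to $\Re\xi>0$, with $\Re\zeta(\xi)\geq\zeta(\Re\xi)>b^2$. Thus $z(\xi)=\sqrt{\zeta(\xi)}$ takes values in the simply connected region $\{\Re z>0,\ \Re z^2>b^2\}$, where $Q\neq0$. The relation $\xi=\int_b^z\sqrt Q$ and the definition of $\varrho$ persist by analytic continuation.

As $\xi\to\infty$ in the half-plane, it follows that $z\to\infty$ and $\xi\sim\frac{2}{m+2}z^{(m+2)/2}$. Since $z$ is positive for positive $\xi$, continuity gives $|\arg z|\leq\theta_0/2+o(1)$. Moreover,
$$\varrho(\xi)\sim\gamma\xi^{-2},\qquad\gamma=\frac{m(m+4)}{4(m+2)^2}>0.$$
So $\varrho$ is integrable on vertical lines, and $\varrho(\xi)=\int_0^\infty e^{-t\xi}\mu(t)\,dt$ with a continuous function $\mu\geq0$. By the inversion formula and dominated convergence,
$$\frac{\mu(t)}{t}=\frac{1}{2\pi i}\int_{\Re\eta=1}e^{\eta}\,t^{-2}\varrho(\eta/t)\,d\eta\longrightarrow\gamma\qquad\text{as }t\to0.$$
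Hence $\mu(t)>0$ for small $t>0$, and $\mu(t)\leq Kt$ on $[0,2]$ for some $K$.

{\it Step 3: a Volterra equation.} Suppose that $C(0)=0$, and take $\lambda=0$. Then $g=g^*$ by (\ref{stokes}). So Proposition \ref{known}(iv) holds for $g$ with a real constant $c\neq0$, and by symmetry it holds throughout $|\arg z|\leq\theta_0$. The function $w(\xi)=c^{-1}Q^{1/4}e^{-\xi}g$ is holomorphic for $\Re\xi>0$, and satisfies
$$w''+2w'=-\varrho w,\qquad w=1+O(1/\xi)\quad\text{for }\Re\xi\geq\tfrac12.$$
By the Paley--Wiener theorem, $w=1+\int_0^\infty e^{-t\xi}\alpha(t)\,dt$ with $\alpha$ real and $e^{-t/2}\alpha\in L^2(0,\infty)$. The differential equation becomes
\begin{equation}\label{volterra}
t(2-t)\alpha(t)=\mu(t)+\int_0^t\mu(t-t')\alpha(t')\,dt'=:M(t)
\end{equation}
almost everywhere, and $M$ is continuous.

On $(0,2)$ the negative part of $\alpha$ satisfies $\alpha_-(t)\leq\frac{K}{2-t}\int_0^t\alpha_-$. By Gronwall's inequality, $\alpha\geq0$ there, so $M(t)\geq\mu(t)>0$ for small $t>0$. If $M>0$ on $(0,t_1)$ with $t_1\leq2$, then $\alpha>0$ there, and (\ref{volterra}) gives $M(t_1)>0$. Consequently $M>0$ on $(0,2]$. But then $\alpha(t)=M(t)/(t(2-t))$ is not integrable near $t=2$, a contradiction.
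\end{proof}

Lemmas \ref{barrier} and \ref{zero} prove case (a).

In case (b), the ray $\arg z=\theta$ lies in $S_1$. If $\lambda$ is real and $E(\lambda)=0$, then multiplying (\ref{ray}) by $e^{-i\theta}$ and taking imaginary parts gives
$$0=\int_0^\infty\bigl(-\sin2\theta\,|g'|^2+\Im Q\,|g|^2\bigr)dr<0,$$
which is absurd.

To see that $C(0)\neq0$, put $n=\pi/\theta\in[\frac m2,m]$. The function $\Im(z^{-n}Q(z))$ is harmonic in the sector $0<\arg z<\theta$, and is nonnegative on both sides of it. Its negative part is $O(|z|^{1-n})$ at the origin. It is $O(|z|^{n-1})$ at infinity, because $0\leq m-n\leq n$ and so $\Im z^{m-n}\geq0$ in the sector. By the Phragm\'en--Lindel\"of principle the function is nonnegative. The ray $\arg z=\theta'=\frac{\pi}{n+1}$ lies in this sector and in $S_1$, and on it $e^{i\theta'}z^n<0$. Hence $\Im(e^{i\theta'}Q)\leq0$ there, and (\ref{negative}) gives $C(0)<0$. The proof of Theorem \ref{main} is complete. \qed

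\section{Sharpness of Theorem \ref{main}}\label{sharp}
Let $\H$ be the open upper half-plane. For large $s>0$, let $T(s)\sim s^{1/m}$ be the positive solution of $Q(z)=s$.

\begin{proof}[Proof of Theorem \ref{converse}\textup{(I)}]
Suppose that $Q_\tau$ has only real eigenvalues for a sequence of values $\tau\to\infty$. We show that $Q$ is one-to-one on $D$.

Put $h=\tau^{-(m+2)/2}$. With $g$ and $C$ belonging to $Q_\tau$, let $v(z,s)=g(\tau z,-\tau^ms)$ and $C_h(s)=C(-\tau^ms)$. Then $h^2v''=(Q-s)v$. On the ray $z=re^{i\theta_0}$,
$$e^{2i\theta_0}(Q-s)=r^m+se^{i(2\theta_0-\pi)}+O(1+r^{m-1}).$$
So there is $s_1$, independent of $h$, such that the following hold for $s\geq s_1$.
\begin{itemize}
\item $\Im(e^{i\theta_0}(Q-s))\leq0$ on the ray, so that $C_h(s)\neq0$ by (\ref{negative}).
\item $Q-s$ has a square root $k(z,s)$ on the ray with $\Re(e^{i\theta_0}k)>0$, and $k(0,s)=-i|k(0,s)|$.
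\item $T(s)$ is the only zero of $Q-s$ in the sector $0\leq\arg z\leq\theta_0$, and it is simple.
\end{itemize}

Fix $s>s_1$. Since $\Re\int k\,dz$ increases along the ray, the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Olver} gives
$$v=c(s,h)\,k^{-1/2}\exp\Bigl(-\frac1h\int_0^zk\,dz\Bigr)(1+\varepsilon),\qquad \frac{hv'(0)}{v(0)}=-k(0,s)+O(h),$$
where $\varepsilon=O(h)$ uniformly on the ray and $\varepsilon\to0$ as $r\to\infty$. By Proposition \ref{known}(ii), for $s,s'>s_1$,
$$\frac{c(s,h)}{c(s',h)}=\exp\Bigl(\frac1h\int_0^{\infty e^{i\theta_0}}\bigl(k(z,s)-k(z,s')\bigr)dz\Bigr).$$
Using (\ref{flux}), we conclude that as $h\to0$,
\begin{equation}\label{limit}
h\log\Bigl|\frac{C_h(s)}{C_h(s')}\Bigr|\longrightarrow2\Re\int_0^{\infty e^{i\theta_0}}\bigl(k(z,s)-k(z,s')\bigr)dz.
\end{equation}
The $s$-derivative of the limit is $-\Re\int dz/k$. Move the path to the positive axis. There $k$ is imaginary on $[0,T(s))$ and negative beyond $T(s)$. So the derivative equals
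\begin{equation}\label{theta}
\Theta(s)=\int_{T(s)}^\infty\frac{dx}{\sqrt{Q(x)-s}}=\int_0^\infty T'(s+u)\,u^{-1/2}\,du.
\end{equation}

By assumption, the zeros $s_{n,h}$ of $C_h$ are real, and they are less than $s_1$. By Hadamard's theorem the left side of (\ref{limit}) is concave in $s$, with derivative $h\sum_n(s-s_{n,h})^{-1}$. These derivatives therefore converge to $\Theta(s)$. A pointwise limit of Stieltjes functions is a Stieltjes function \cite[Chapter 2]{SSV}, and $\Theta(+\infty)=0$. Hence
\begin{equation}\label{stieltjes}
\Theta(s)=\int_{(-\infty,s_1]}\frac{d\nu(\sigma)}{s-\sigma}
\end{equation}
for a positive measure $\nu$. Abel's inversion of (\ref{theta}) now yields
$$T'(s)=-\frac1\pi\int_0^\infty\Theta'(s+u)\,u^{-1/2}\,du=\frac12\int\frac{d\nu(\sigma)}{(s-\sigma)^{3/2}}.$$
Thus $T$ extends holomorphically to $\C\setminus(-\infty,s_1]$, with $Q(T(s))=s$. The set $T(\H)$ is connected, open and relatively closed in $\{\Im Q>0\}$, so it equals $D$. Hence $Q$ is one-to-one on $D$.
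\end{proof}

\begin{lemma}\label{tests}
Suppose that $Q'>0$ on $[x_0,\infty)$. Then $Q$ is not one-to-one on $D$ if either
\begin{enumerate}
\item[(i)] $Q''(x_0)\leq0$, or
\item[(ii)] $\Im Q(x_0+iy)>0$ for all $y>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $D$ lies in $\H$, and contains all points of $\H$ near $[x_0,\infty)$. Suppose that $Q$ is one-to-one on $D$. Since $Q:D\to\H$ is proper, it is conformal, and its inverse is a continuation of $T$.

As $s\to\infty$ in $\H$ we have $T(s)\sim s^{1/m}$. So $D$ contains no vertical half-line, which excludes (ii).

Next, $T$ maps $\H$ into $\H$, is not linear, and extends to a real analytic function on a half-line $(s_0,\infty)$ containing $Q(x_0)$. Its Nevanlinna representation gives $T''(s)=-\int(s-\sigma)^{-3}\,d\rho(\sigma)<0$ there, where $\rho$ is a nonzero positive measure on $(-\infty,s_0]$. Thus $Q''(x_0)>0$, which excludes (i).
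\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}\textup{(II)}]
The hypothesis and the conclusion are unaffected by real translations, dilations and addition of real constants. It suffices to bring $Q$ under Theorem \ref{main} by these operations.

Suppose first that $Q''$ has no real zero. Then $m=4$, and we may assume $Q=z^4+Bz^2+dz$ with $B>0$. Lemma \ref{tests}(ii) gives $d\leq0$, so Corollary \ref{shin} applies.

Otherwise, move the largest real zero of $Q''$ to the origin and make $Q(0)=0$. Lemma \ref{tests}(i) gives $d:=Q'(0)\leq0$. For $m=3$ and $m=4$ we get $z^3+dz$ and $z^4+Az^3+dz$ with $A\geq0$, and again Corollary \ref{shin} applies.

For $m=5$ we get $Q=z^5+Az^4+Bz^3+dz$. Since $Q''>0$ on $(0,\infty)$, we have $B\geq0$, and $B>\frac{3}{10}A^2$ if $A<0$. Put $\kappa=1/\sqrt5$, and note that $\arg(\kappa+i)\in(\frac\pi5,\frac{2\pi}{5})$. On the ray $z=(\kappa+i)y$,
$$y^{-1}\Im Q=d-\tfrac25y^2(2y^2+8\kappa Ay+B).$$
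So Theorem \ref{main}(b) applies unless
\begin{equation}\label{left}
A<0\quad\text{and}\quad\tfrac{3}{10}<B/A^2<\tfrac85.
\end{equation}

To treat (\ref{left}), let $\eta\geq\kappa$ and
$$G(z)=(z^2+1)^2(z+p),\qquad p=\frac{\eta(5\eta^2+3)}{3\eta^2+1}.$$
Here $p$ increases with $\eta$, so $p\geq\sqrt5/2$. The coefficients of $z^4$, $z^3$ and $z^2$ in $G(z-\eta)$ are
$$A_\eta=-\frac{\eta(10\eta^2+2)}{3\eta^2+1},\qquad B_\eta=\frac{10\eta^4+4\eta^2+2}{3\eta^2+1}\qquad\text{and}\qquad0.$$
The ratio $B_\eta/A_\eta^2$ equals $\frac85$ at $\eta=\kappa$, and tends to $\frac3{10}$ as $\eta\to\infty$. So under (\ref{left}) our operations bring $Q$ to the form $G(z)+d_1z$, for some $\eta$ and some real $d_1$.

Now $\Im Q(iy)=y\bigl((1-y^2)^2+d_1\bigr)$ and $G'>0$ on $[0,\infty)$. Lemma \ref{tests}(ii) therefore gives $d_1\leq0$. On the ray $z=-\kappa+(\kappa+i)y$ a direct computation gives
$$y^{-1}\Im Q=d_1-\tfrac45(y-1)^2\bigl(y^2+(2\kappa p-1)(2y+3)\bigr)\leq0.$$
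Hence Theorem \ref{main}(b) applies to $Q(z-\kappa)-Q(-\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mass}]
Let $Q=z^m+z^n$ and $j=m-n>n$. Then $\Im Q>0$ on each of the following sets:
\begin{itemize}
\item the sector $0<\arg z<\pi/m$;
\item the set $\{0<\arg z\leq\pi/j,\ |z|<\epsilon\}$, for small $\epsilon$;
\item the segment $z=re^{i\pi/j}$, $0<r<1$, where $Q=e^{i\pi n/j}r^n(1-r^j)$.
\end{itemize}
So the segment lies in $D$, and $Q$ is not one-to-one on it. Since $Q_\tau=z^m+\tau^jz^n$, the result follows from Theorem \ref{converse}(I).
\end{proof}

\begin{proof}[Proof of Corollary \ref{patterns}]
Sufficiency is Corollary \ref{shin}. Suppose that the signs violate (\ref{signs}). By Hurwitz's theorem, a non-real eigenvalue persists under small changes of the coefficients. So it is enough to find one for a polynomial in which each $a_k$ is zero or has sign $\sigma_k$.

Some $\sigma_k$ equals $1$, for otherwise (\ref{signs}) holds with $j=1$. Let $j$ be the largest index with $\sigma_j=1$. If $j>\frac m2$, use Corollary \ref{mass} with $n=m-j$. Otherwise $\sigma_k=-1$ for some $k<j$, and we take $Q=z^m-z^{m-k}+cz^{m-j}$. Then
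$$Q'(x)=x^{m-j-1}\bigl(mx^j-(m-k)x^{j-k}+(m-j)c\bigr).$$
For some $c=c_0>0$ the bracket has minimum $0$ on $(0,\infty)$, attained at a point $x_1$. For this $c$ we have $Q''(x_0)<0$ at some $x_0\in(0,x_1)$. For $c$ slightly larger than $c_0$ this inequality persists, and $Q'>0$ on $(0,\infty)$. Lemma \ref{tests}(i) and Theorem \ref{converse}(I) give a non-real eigenvalue of $Q_\tau$ for large $\tau$.
\end{proof}

\begin{remarks}
1. The half-plane in Theorem \ref{main}(a) is sharp. Let $b\geq0$, $\epsilon>0$ and $c>b+2\epsilon$, and take $Q=(z^2-b^2)((z-2\epsilon)^2+c^2)$. Then
$$Q(z+\epsilon)=z^4+(c^2-b^2-2\epsilon^2)z^2+2\epsilon(b^2+c^2)z+\text{const}.$$
By Lemma \ref{tests}(ii), $Q_\tau$ has non-real eigenvalues for large $\tau$, however small $\epsilon$ is.

2. Theorem \ref{converse}(II) does not extend to all degrees. For $Q=(z^4+1)^5$, the function $T(s)=(s^{1/5}-1)^{1/4}$ is holomorphic in $\H$, so $Q$ is one-to-one on $D$. The last integral in (\ref{theta}) continues $\Theta$ to $\H$. Since $T'(s)\sim-\frac1{20}e^{i\pi/4}s^{-4/5}$ as $s\to0$ in $\H$, dominated convergence gives
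$$\Theta(s)\sim-c\,e^{i\pi/4}s^{-3/10},\qquad c>0,$$
along each ray in $\H$. This has positive imaginary part when $\arg s>\frac{5\pi}{6}$, which is incompatible with (\ref{stieltjes}). So $Q_\tau$ has non-real eigenvalues for all large $\tau$.
\end{remarks}

\section{Conclusions}
Shin's condition (\ref{signs}) is the best possible condition on the signs of the coefficients. Theorem \ref{main} goes beyond it in terms of the zeros of $Q$: two real zeros suffice, provided that no other zero lies to the right of their midpoint. For $m\leq5$, the spectrum is real at every coupling exactly when $Q$ is one-to-one on $D$.

We have not obtained such a characterization for $m\geq6$. Injectivity on $D$ is necessary in every degree, but it is not sufficient when $m=20$. We do not know the first degree in which it fails to be sufficient, or whether the stronger necessary condition (\ref{stieltjes}) is sufficient. A concrete test is whether the spectrum must be real whenever a rightmost zero of $Q'$ is real. It would also be interesting to find an analogue of Theorem \ref{main}(a) for boundary conditions with more than one Stokes sector between the two rays.

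\end{document}
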